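\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=teal]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\zero}{\hat{0}}
\newcommand{\un}{\hat{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}

\title[Type $D$ $k$-equal and $k$-parabolic arrangements]{Shellability of the type $D$ $k$-equal and the $k$-parabolic arrangements}
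\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the intersection lattice of the $k$-equal arrangement of type $D_n$ is vertex decomposable, and hence shellable, for all $n$ and $k$. This case was left open by Bj\"orner and Sagan, and Feichtner and Kozlov settled it for $k>n/2$. We determine the homotopy type of the lattice and the integral cohomology of the real complement. We also prove that the $k$-parabolic arrangement of every finite Coxeter group has a vertex decomposable intersection lattice. Both results follow from one theorem on the lattices obtained from a semimodular lattice by deleting building ideals, an operation introduced by Coron, Ferroni and Li.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Overview}

The $k$-equal arrangement consists of the subspaces $x_{i_1}=\cdots=x_{i_k}$ of $\R^n$. It arose in the work of Bj\"orner, Lov\'asz and Yao on linear decision trees \cite{BLY}. Its intersection lattice is not graded in general, and it was a motivating example for the theory of nonpure shellability of Bj\"orner and Wachs \cite{BW1}. They proved that this lattice is shellable. Through the Goresky--MacPherson formula \cite{GM}, this explains the computation of the cohomology of the complement by Bj\"orner and Welker \cite{BWel}.

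Bj\"orner and Sagan \cite{BS} introduced signed analogues. For $2\leqslant k\leqslant n$, the \emph{$k$-equal arrangement of type $D$}, denoted $\D_{n,k}$, consists of the subspaces
\[
\varepsilon_1x_{i_1}=\cdots=\varepsilon_kx_{i_k}\qquad(i_1<\cdots<i_k,\ \varepsilon_j=\pm1)
\]
of $\R^n$. Adding the subspaces $x_{j_1}=\cdots=x_{j_h}=0$, for a fixed $h<k$, gives the arrangement $\mathcal{B}_{n,k,h}$. Bj\"orner and Sagan proved that the lattice of $\mathcal{B}_{n,k,h}$ is shellable. For the lattice $\Pi^{\pm}_{n,k}$ of $\D_{n,k}$ they found the M\"obius function, but shellability was left open.

Feichtner and Kozlov \cite{FK00} proved that $\Pi^\pm_{n,k}$ is shellable when $k>n/2$, and computed its homology when $n=2k$. In general they showed that the homology vanishes outside the degrees congruent to $n-2$ or $n-3$ modulo $k-2$, and is free in the former degrees. To our knowledge, shellability has remained open for $3\leqslant k\leqslant n/2$.

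A second generalization is due to Barcelo, Severs and White \cite{BSW}. The \emph{$k$-parabolic arrangement} of a finite Coxeter group $W$ consists of the fixed spaces of the irreducible parabolic subgroups of rank $k-1$. In type $A$ it is the $k$-equal arrangement. In type $B$, and in type $D$ for $k\geqslant4$, it is $\mathcal{B}_{n,k,k-1}$. In type $D$ with $k=3$ it is $\D_{n,3}$. Severs and White \cite{SW} showed by discrete Morse theory that the real complement always has torsion-free homology. We know of no earlier proof that the lattice is shellable for all $W$ and $k$.

\subsection{Main results}

Our starting point is a method of Coron, Ferroni and Li \cite{CFL}. Given a building set $\G$ of a lattice $\L$, they call the set of elements having $G\in\G$ as a factor the \emph{building ideal} of $G$. They observe that deleting the vertex $G$ from the nested set complex corresponds to deleting its building ideal from $\L$. They then prove vertex decomposability by working in a class of lattices that is closed under such deletions and under links.

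Each lattice in the previous subsection is obtained from a geometric lattice by deleting building ideals, namely those of the small elements of a building set. We therefore consider a \emph{filter} $\V$ of $\G$, that is, an upward closed subset, and put
\[
\L_\V=\{F\in\L\mid\text{all $\G$-factors of $F$ lie in $\V$}\}.
\]
We write $\Delta(\V)$ for the complex of nested sets contained in $\V$. The lattice $\L_\V$ is usually not graded, so the theorem of \cite{CFL} does not apply to it. The following conditions describe a class in which their strategy can still be carried out.

\begin{definition}\label{def:lq}
A building set $\G$ of $\L$ is \emph{saturated} if for all $G<K$ in $\G$ there is $G'\in\G$ with $G\lessdot G'\leqslant K$. Here $\lessdot$ is the covering relation of $\L$.

A filter $\V$ of $\G$ has \emph{linear quotients} if its minimal elements have an ordering $C_1,\ldots,C_m$ with the following property. Whenever $i<j$ and $K\in\G$ lies above $C_i$ and $C_j$, there are $l<j$ and $Z\in\L$ with
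\[
C_j\lessdot Z\leqslant K\qquad\text{and}\qquad C_l\leqslant Z.
\]
\end{definition}

We call a lattice vertex decomposable if the order complex of its proper part is so, in the nonpure sense.

\begin{thm}\label{thm:main}
Let $\G$ be a saturated building set of a finite semimodular lattice $\L$, and let $\V$ be a filter of $\G$ with linear quotients. Then the complex $\Delta(\V)$ and the lattice $\L_\V$ are vertex decomposable.
\end{thm}

Our first application settles the type $D$ problem. Put
\[
R_k(x)=\sum_{n\geqslant k}\binom{n-1}{k-1}\frac{x^n}{n!}.
\]

\begin{thm}\label{thm:D}
For all $2\leqslant k\leqslant n$, the lattice $\Pi^\pm_{n,k}$ is vertex decomposable and, in particular, shellable. For $k\geqslant3$ its proper part is homotopy equivalent to a wedge of spheres of dimensions $n-2-t(k-2)$ with $t\geqslant1$. The number $\beta_{n,t}$ of spheres of that dimension is given by
\[
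1+\sum_{n\geqslant k}\sum_{t\geqslant1}\beta_{n,t}\,q^t\frac{x^n}{n!}=\frac{1-qR_k(x)}{\sqrt{1-qR_k(2x)}}.
\]
\end{thm}

Thus the homology is free, and for $k\geqslant4$ the second congruence class allowed by \cite{FK00} does not occur.

\begin{corollary}\label{cor:complement}
Let $k\geqslant3$, and let $M_{n,k}$ be the complement of $\D_{n,k}$ in $\R^n$, with $M_{n,k}=\R^n$ for $n<k$. The integral cohomology of $M_{n,k}$ is free and is concentrated in degrees divisible by $k-2$. Moreover,
\[
\sum_{n,t\geqslant0}\operatorname{rank}H^{t(k-2)}(M_{n,k};\Z)\,q^t\frac{x^n}{n!}=e^x\,\frac{1-qR_k(x)}{1-qR_k(2x)}.
\]
\end{corollary}

The second application has a uniform proof, which does not use the classification of Coxeter groups.

\begin{thm}\label{thm:parabolic}
For every finite Coxeter group and every $k\geqslant2$, the intersection lattice of the $k$-parabolic arrangement is vertex decomposable and, in particular, shellable.
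\end{thm}

\subsection*{Related work}

Shellability of the full nested set complex of a geometric lattice was proved in \cite{CFL} and, independently, in \cite{BDNPP}. Gottlieb \cite{Got} extended the Bj\"orner--Sagan theorem to Dowling lattices, and Schweig and Woodroofe \cite{SchW} gave a common treatment of the $k$-equal lattices of types $A$ and $B$. The ordering in Definition~\ref{def:lq} is modelled on monomial ideals with linear quotients \cite{HT} and on recursive atom orderings \cite{BW1}. Related conditions for diagonal arrangements appear in the work of Kozlov \cite{Koz} and Kim \cite{Kim}. For $k=3$, the cohomology groups in Corollary~\ref{cor:complement} are also determined by \cite{SW}.

\section{Background}

All lattices and complexes are finite. A lattice is \emph{semimodular} if $A\lessdot B$, $A\leqslant X$ and $B\nleqslant X$ together imply $X\lessdot X\vee B$. Such a lattice is graded, and we denote its rank function by $\rk$.

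\subsection{Vertex decomposability}

Complexes need not be pure. A vertex $v$ of a complex $\Delta$ is a \emph{shedding vertex} if for every face $\sigma\ni v$ there is a vertex $u\notin\sigma$ with $(\sigma\setminus v)\cup u\in\Delta$. Equivalently, no face of $\lk_\Delta(v)$ is a facet of the deletion $\Delta\setminus v$. The complex $\Delta$ is \emph{vertex decomposable} if it is a simplex (possibly $\{\varnothing\}$), or if it has a shedding vertex whose link and deletion are vertex decomposable.

Vertex decomposable complexes are shellable \cite[Theorem~11.3]{BW2}. Their links and joins are vertex decomposable \cite[Section~3]{Wood}. Semimodular lattices are vertex decomposable by \cite{Bjo} and \cite[Theorem~11.6]{BW2}. We also use the following result.

\begin{thm}[{\cite[Theorems~3.4 and~4.1]{BW1}}]\label{thm:htriangle}
A shellable complex $\Delta$ is homotopy equivalent to a wedge of spheres. If $\delta(\tau)$ denotes the largest size of a face containing $\tau$, then the number of spheres of dimension $j-1$ is
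\[
\sum_{\tau\in\Delta,\ \delta(\tau)=j}(-1)^{j-|\tau|}.
\]
\end{thm}

The \emph{stellar subdivision} $\sd_\sigma\Delta$ at a nonempty face $\sigma$ has one new vertex $w$. Its faces are the faces $\tau$ of $\Delta$ with $\sigma\nsubseteq\tau$, and the sets $\tau\cup w$ with $\sigma\nsubseteq\tau$ and $\tau\cup\sigma\in\Delta$. For pure complexes the next lemma is due to Provan and Billera \cite{PB}. We include a proof because we need the nonpure case.

\begin{lemma}\label{lem:stellar}
Stellar subdivisions preserve vertex decomposability.
\end{lemma}

\begin{proof}
We use induction on the number of vertices of $\Delta$. Put $\Delta'=\sd_\sigma\Delta$. We may assume $|\sigma|\geqslant2$, since otherwise $\Delta'\cong\Delta$. If $\Delta$ is a simplex, then $\Delta'$ is the join of a simplex with the boundary of $\sigma$, and we are done. Otherwise let $v$ be a shedding vertex of $\Delta$ with vertex decomposable link and deletion. We show that $v$ plays the same role in $\Delta'$.

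Suppose that $v\notin\sigma$. Then $\Delta'\setminus v=\sd_\sigma(\Delta\setminus v)$, and $\lk_{\Delta'}(v)$ is $\lk_\Delta(v)$ or its subdivision at $\sigma$. Both are vertex decomposable by induction. Let $\tau\ni v$ be a face of $\Delta'$. If $w\notin\tau$, choose $u\notin\tau$ with $(\tau\setminus v)\cup u\in\Delta$. Either this set or $(\tau\setminus v)\cup w$ is a face of $\Delta'$. If $w\in\tau$, then any vertex that can replace $v$ in the face $(\tau\setminus w)\cup\sigma$ of $\Delta$ can replace it in $\tau$.

Suppose that $v\in\sigma$. Then $\lk_{\Delta'}(v)=\sd_{\sigma\setminus v}\lk_\Delta(v)$ is vertex decomposable by induction. The deletion $\Delta'\setminus v$ is the union of $\Delta\setminus v$ and the cone with apex $w$ over $\Lambda=2^{\sigma\setminus v}*\lk_\Delta(\sigma)$. The complex $\Lambda$ is vertex decomposable. It is contained in $\lk_\Delta(v)$, so none of its faces is a facet of $\Delta\setminus v$. Hence $w$ is a shedding vertex of $\Delta'\setminus v$, and this complex is vertex decomposable. Finally, let $\tau\ni v$ be a face of $\Delta'$. If $w\notin\tau$, replace $v$ as in $\Delta$. If $w\in\tau$, replace $v$ by any element of $\sigma\setminus\tau$.
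\end{proof}

\subsection{Building sets and nested sets}

We follow \cite{FK04}. For $\G\subseteq\L\setminus\{\zero\}$ and $F\in\L$, let $\fac(F)$ be the set of maximal elements of $\G\cap[\zero,F]$, called the \emph{factors} of $F$. The set $\G$ is a \emph{building set} if for each $F$ the join map
\[
\prod_{G\in\fac(F)}[\zero,G]\longrightarrow[\zero,F]
\]
is an isomorphism. A subset of $\G$ is \emph{nested} if none of its antichains of size at least two has its join in $\G$. We use the following standard facts \cite[Section~2]{FK04}.

\begin{enumerate}[(B1)]
\item Every atom of $\L$ lies in $\G$. An element of $\G$ below $F$ lies below exactly one factor of $F$.
\item If $G,H\in\G$ and $G\wedge H\neq\zero$, then $G\vee H\in\G$.
\item An antichain in a nested set is the set of factors of its join.
\end{enumerate}

In particular, two elements of a nested set with nonzero meet are comparable. If $P$ belongs to a nested set $\sigma$, the maximal elements of $\sigma_{<P}$ are the \emph{children} of $P$. By (B3) we have $\bigvee\sigma_{<P}<P$.

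\begin{lemma}\label{lem:extend}
Let $\tau$ be nested and $P\in\tau$. If $\bigvee\tau_{<P}\leqslant Y<P$ and $K\in\fac(Y)$, then $\tau\cup\{K\}$ is nested.
\end{lemma}

\begin{proof}
Suppose that $A\subseteq\tau\cup\{K\}$ is an antichain of size at least two, that $K\in A$, and that $G=\bigvee A$ lies in $\G$. Let $A'$ be the set of elements of $A$ that are not below $P$. If $A'$ is empty, then $K<G\leqslant Y$, which is impossible for a factor $K$ of $Y$. Otherwise $A'\cup\{P\}$ is an antichain of $\tau$, so $P$ is a factor of its join. The element $G$ lies below this join and $G\wedge P\geqslant K$. Hence $G\leqslant P$, which contradicts $A'\neq\varnothing$.
\end{proof}

We also need the description of the link of a vertex.

\begin{thm}[{\cite[Section~2]{BDF}; see also \cite[Section~2.6]{CFL}}]\label{thm:link}
Suppose that $\un\in\G$, and let $H\in\G\setminus\{\un\}$.
\begin{enumerate}[\normalfont(i)]
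\item The set $\G_H=\{H\vee G\mid G\in\G,\ G\nleqslant H\}$ is a building set of $[H,\un]$.
\item Each $Y\in\G_H$ has exactly one $\G$-factor $Y/H$ other than $H$. Either $Y/H=Y$, or $\fac(Y)=\{H,Y/H\}$.
\item The map $Y\mapsto Y/H$ is a bijection from $\G_H$ to the set of $K\in\G$ such that $K\nleqslant H$ and $\{H,K\}$ is nested. It identifies the link of $H$ in $\Delta(\G)$ with the join $\Delta(\G_{<H})*\Delta(\G_H)$.
\end{enumerate}
\end{thm}

In (iii), $\Delta(\G_{<H})$ is the complex of $\G$-nested sets of elements strictly below $H$, and $\Delta(\G_H)$ is the complex of $\G_H$-nested sets.

\subsection{Deleting building ideals}

Let $\V$ be a filter of $\G$. The set $\L_\V$ is what remains of $\L$ after deleting the building ideals of all $G\in\G\setminus\V$. It contains $\zero$. It is closed under joins, because each factor of $F\vee F'$ lies above a factor of $F$ or of $F'$. So $\L_\V$ is a lattice, and its elements are the joins of subsets of $\V$.

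\begin{example}
Let $\L$ be the partition lattice, and let $\G$ consist of the partitions with exactly one nonsingleton block. If $\V$ is the filter in which this block has size at least $k$, then $\L_\V$ is the lattice of the $k$-equal arrangement.
\end{example}

The next lemma is a form of the subdivision theorem of Feichtner and M\"uller \cite{FM}.

\begin{lemma}\label{lem:subdivide}
The order complex of $\L_\V\setminus\{\zero\}$ is obtained from $\Delta(\V)$ by stellar subdivisions. If $\un\in\V$, then the order complex of the proper part of $\L_\V$ is a subdivision of the link of $\un$ in $\Delta(\V)$.
\end{lemma}

\begin{proof}
For a filter $\Phi$ of $\L_\V\setminus\{\zero\}$, let $\Delta_\Phi$ be the complex whose faces are the sets $\sigma\cup\tau$ of the following form: $\sigma\subseteq\V$ is nested, $\bigvee\sigma\notin\Phi$, and $\tau$ is a chain in $\Phi$ lying above $\bigvee\sigma$. For $\Phi=\varnothing$ this is $\Delta(\V)$. For $\Phi=\L_\V\setminus\{\zero\}$ it is the order complex.

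Let $F\neq\zero$ be maximal in $\L_\V\setminus\Phi$. By (B3) and the maximality of $F$, a face $\sigma\cup\tau$ of $\Delta_\Phi$ contains $\fac(F)$ if and only if $\bigvee\sigma=F$. Moreover, a nested set of elements below $F$ stays nested when $\fac(F)$ is added to it. So $\sigma\cup\tau\cup\fac(F)$ is a face if and only if $\bigvee\sigma\leqslant F$ and $\tau$ lies above $F$. It follows that $\Delta_{\Phi\cup\{F\}}=\sd_{\fac(F)}\Delta_\Phi$, with new vertex $F$.

If $\un\in\V$, the first subdivision is trivial, and the others take place in the link of the cone point $\un$.
\end{proof}

\section{Vertex decomposability}

In this section $\L$ is semimodular and $\G$ is a saturated building set of $\L$.

\subsection{The vertex decomposition}

We shall delete the vertices that lie above the last minimal element of $\V$ and above no other, starting from the top. Each link splits as a join of two complexes. The next two lemmas deal with these two pieces.

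\begin{lemma}\label{lem:lower}
For $C\leqslant H$ in $\G$, the nested subsets of $\G\cap[C,H]$ form a vertex decomposable complex. So do the nested subsets of $\G\cap[C,H)$.
\end{lemma}

\begin{proof}
Put $Q=\G\cap[C,H]$. Any two elements of $Q$ have nonzero meet, so the nested subsets of $Q$ are its chains. By (B2), $Q$ is closed under the join of $\L$. Since $\G$ is saturated, covering relations in $Q$ are covering relations in $\L$. Hence $Q$ is a semimodular lattice. If $C<H$, both complexes are iterated cones over the order complex of its proper part. If $C=H$, both are simplices.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that $\un\in\G$. Let $\V$ be a filter with linear quotients for the ordering $C_1,\ldots,C_m$, where $m\geqslant2$. Let $H\in\G$ lie above $C_m$ and above no other $C_i$. Then $\G_H$ is saturated, and
\[
\V_H=\{Y\in\G_H\mid Y\geqslant C_i\text{ for some }i<m\}
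\]
is a filter of $\G_H$ with linear quotients.
\end{lemma}

\begin{proof}
Let $Y<Y'$ in $\G_H$. Then $Y/H<Y'/H$, so there is $K\in\G$ with $Y/H\lessdot K\leqslant Y'/H$. Since $Y/H$ is a factor of $Y$, we have $K\nleqslant Y$. By semimodularity, the element $H\vee K=Y\vee K$ of $\G_H$ covers $Y$, and it lies below $Y'$. So $\G_H$ is saturated.

Clearly $\V_H$ is a filter. In the rest of the proof, \emph{atom} means atom of $[H,\un]$. Let $Y\in\V_H$, say $Y\geqslant C_i$ with $i<m$. There are two possibilities.
\begin{enumerate}[(a)]
\item If $Y\in\G$, then linear quotients give $Z$ and $l<m$ with $C_m\lessdot Z\leqslant Y$ and $C_l\leqslant Z$. As $C_l\nleqslant H$, the element $H\vee Z$ covers $H$. So $Y$ lies above an atom that belongs to $\V_H$.
\item If $Y\notin\G$, then $[\zero,Y]\cong[\zero,H]\times[\zero,Y/H]$ and $C_i\leqslant Y/H$. So $Y$ lies above the element $H\vee C_i$ of $\V_H$, whose factors are $H$ and $C_i$.
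\end{enumerate}
Hence each minimal element of $\V_H$ is an atom or has factors $H$ and $C_i$ for some $i<m$. List the atoms first, in any order, and then the other minimal elements by increasing $i$.

Let $D'$ precede $D$ in this list, and let $Y\in\G_H$ lie above both. If some atom $A\in\V_H$ below $Y$ precedes $D$, then $D\lessdot D\vee A\leqslant Y$, as required.

Otherwise neither $D'$ nor $D$ is an atom, and no atom of $\V_H$ lies below $Y$. By (a), $Y\notin\G$. Write $D'=H\vee C_i$ and $D=H\vee C_j$ with $i<j$. Both $C_i$ and $C_j$ lie below $Y/H$, so there are $Z$ and $l<j$ with $C_j\lessdot Z\leqslant Y/H$ and $C_l\leqslant Z$. The product decomposition in (b) gives $D\lessdot H\vee Z\leqslant Y$. The element $H\vee Z$ lies above $H\vee C_l\in\V_H$. Any minimal element of $\V_H$ below $H\vee C_l$ is an atom or is $H\vee C_l$ itself, and in both cases it precedes $D$.
\end{proof}

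\begin{thmA}
If $\V$ is a filter of $\G$ with linear quotients, then $\Delta(\V)$ and $\L_\V$ are vertex decomposable.
\end{thmA}

\begin{proof}
It suffices to treat $\Delta(\V)$. Indeed, Lemmas~\ref{lem:stellar} and~\ref{lem:subdivide} then apply, and the order complex of the proper part of $\L_\V$ is the link of the top element in the order complex of $\L_\V\setminus\{\zero\}$.

We use induction on $|\L|$ and, for fixed $\L$, on the number $m$ of minimal elements of $\V$. The case $m=0$ is trivial. If $\un\notin\G$, then $\Delta(\V)$ is the join of the complexes $\Delta(\V\cap[\zero,K])$ for $K\in\fac(\un)$, and induction applies to each of them. So assume that $\un\in\G$. The case $m=1$ is Lemma~\ref{lem:lower}.

Let $m\geqslant2$ and $C=C_m$. Let $\V_0$ be the filter of $\G$ generated by $C_1,\ldots,C_{m-1}$. It has linear quotients, so $\Delta(\V_0)$ is vertex decomposable by induction. Note that $\un\in\V_0$, and that every element of $\V\setminus\V_0$ lies above $C$.

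Delete the vertices of $\V\setminus\V_0$ from $\Delta(\V)$ one at a time, in order of weakly decreasing rank. Let $H$ be one of them, and let $\Gamma$ be the complex just before $H$ is deleted. It is enough to prove the following two claims.

\medskip
\noindent\textbf{Claim 1.} \emph{The link of $H$ in $\Gamma$ is vertex decomposable.}

\smallskip
\noindent\emph{Proof.} No element of $\V_0$ lies below $H$. So the vertices of $\Gamma$ strictly below $H$ are the elements of $\G\cap[C,H)$, none of which has been deleted yet.

Let $K\nleqslant H$ be an element of $\V$ such that $\{H,K\}$ is nested. If $K\notin\V_0$, then $K\wedge H\geqslant C$, so $K>H$ and $K$ has already been deleted. Thus the remaining vertices of the link are the elements $Y/H$, for $Y\in\G_H$, that lie in $\V_0$. Since no $C_i$ with $i<m$ lies below $H$, we have $Y/H\in\V_0$ if and only if $Y\in\V_H$.

By Theorem~\ref{thm:link}, the link is the join of the complex of nested subsets of $\G\cap[C,H)$ with $\Delta(\V_H)$. The first is vertex decomposable by Lemma~\ref{lem:lower}. The second is vertex decomposable by Lemma~\ref{lem:upper} and induction on $|\L|$.

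\medskip
\noindent\textbf{Claim 2.} \emph{The vertex $H$ is a shedding vertex of $\Gamma$.}

\smallskip
\noindent\emph{Proof.} Let $\sigma\ni H$ be a face of $\Gamma$, and put $\tau=\sigma\setminus\{H\}$. If $\un\notin\sigma$, we can replace $H$ by $\un$. Otherwise let $P$ be the least element of $\sigma$ strictly above $H$. By the order of deletion, $P\in\V_0$. Put $X=\bigvee\tau_{<P}$. No factor of $X$ lies above $H$, so
\begin{equation}\label{eq:gap}
X<X\vee H=\bigvee\sigma_{<P}<P.
\end{equation}
We shall find $Y$ with $X\leqslant Y<P$ and a factor $K\in\V_0$ of $Y$ with $K\nleqslant X$. Then $\tau\cup\{K\}$ is nested by Lemma~\ref{lem:extend}. Also $K\notin\tau$, because $K<P$ and $K\nleqslant X$, and $K\neq H$, because $K\in\V_0$. So $K$ can replace $H$. There are three cases.

\smallskip
\emph{The element $P$ has a child $G\neq H$ in $\sigma$.} Then $G\wedge H=\zero$, so $G$ does not lie above $C$ and therefore $G\in\V_0$. Choose $G'\in\G$ with $G\lessdot G'\leqslant P$. As $G$ is a factor of $X$, we have $G'\nleqslant X$. So $Y=X\vee G'$ covers $X$, and $Y<P$ by \eqref{eq:gap}. Let $K$ be the factor of $Y$ above $G'$.

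\smallskip
\emph{The only child of $P$ is $H$, and $\tau_{<P}\neq\varnothing$.} Then $\tau_{<P}$ is a chain in $\G\cap[C,H)$, and $X$ is its largest element. Since $P\in\V_0$, linear quotients give $Z$ and $l<m$ with $C\lessdot Z\leqslant P$ and $C_l\leqslant Z$. As $X\notin\V_0$, we have $C_l\nleqslant X$. So $Y=X\vee Z$ covers $X$, and $Y<P$ by \eqref{eq:gap}. Let $K$ be the factor of $Y$ above $C_l$.

\smallskip
\emph{The set $\tau_{<P}$ is empty.} Then $X=\zero$. Choose $l<m$ with $C_l\leqslant P$, and put $K=Y=C_l$. We have $K\neq P$, because $P>H$ is not minimal in $\V$.
\end{proof}

\subsection{A formula for the Betti numbers}

Let $\V$ have linear quotients, and suppose that all its minimal elements have the same rank $r\geqslant2$. For a nested set $\sigma$, let $\ell(\sigma)$ be the number of its minimal elements. For $G\in\V$, define
\[
\mu_G(q)=\sum_\sigma(-1)^{|\sigma|}q^{\ell(\sigma)},
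\]
where $\sigma$ runs over the nested subsets of $\V$ with largest element $G$. For any $F\in\L_\V$, put $\mu_F=\prod_{G\in\fac(F)}\mu_G$. In particular $\mu_{\zero}=1$.

\begin{proposition}\label{prop:betti}
Let $G\in\V$. The open interval $(\zero,G)$ of $\L_\V$ is homotopy equivalent to a wedge of spheres of dimensions $\rk G-2-t(r-1)$ with $t\geqslant1$. The numbers $\beta_t(G)$ of these spheres satisfy
\begin{equation}\label{eq:betti}
\mu_G(q)=\sum_{t\geqslant1}(-1)^{\rk G-t(r-1)}\beta_t(G)\,q^t.
\end{equation}
Moreover,
\begin{equation}\label{eq:recurrence}
\sum_{F\in\L_\V,\ F\leqslant G}\mu_F(q)=1-q.
\end{equation}
\end{proposition}

\begin{proof}
The hypotheses pass to $[\zero,G]$, so we may assume that $G=\un$. By Lemma~\ref{lem:subdivide} we may replace the open interval by the link of $G$ in $\Delta(\V)$, which is shellable by Theorem~\ref{thm:main}.

Let $\sigma\ni G$ be a face of $\Delta(\V)$. Lemma~\ref{lem:extend} gives two ways to enlarge $\sigma$ without changing $\ell(\sigma)$. If a minimal element of $\sigma$ is not minimal in $\V$, add a minimal element of $\V$ below it. If $P\in\sigma$ has a child $K$ and does not cover $X=\bigvee\sigma_{<P}$, choose $K'\in\G$ with $K\lessdot K'\leqslant P$, and add the factor of $X\vee K'$ above $K'$.

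Suppose that neither step applies, as is the case for a facet. Rank is additive over factors, so
\[
\rk G=\sum_{P\in\sigma}\Bigl(\rk P-\rk\bigvee\sigma_{<P}\Bigr)=r\,\ell(\sigma)+|\sigma|-\ell(\sigma).
\]
Enlarging a nested set never decreases $\ell$. Hence, for every face $\sigma\ni G$, the largest face containing $\sigma$ has size $\rk G-\ell(\sigma)(r-1)$. Since $r\geqslant2$, this number determines $\ell(\sigma)$. Theorem~\ref{thm:htriangle}, applied to the link of $G$, now gives the first assertion and \eqref{eq:betti}.

To prove \eqref{eq:recurrence}, group the sets $\sigma$ by $F=\bigvee(\sigma\setminus\{G\})$. The set $\sigma=\{G\}$ contributes $-q$. For $\zero<F<G$, the set $\sigma\setminus\{G\}$ consists of an arbitrary nested set with largest element $K$ for each $K\in\fac(F)$. Thus $\mu_G=-q-\sum_{\zero<F<G}\mu_F$.
\end{proof}

\section{Parabolic arrangements}

We first give a criterion for the elements of rank at least $r$ to have linear quotients. We then verify it for root systems.

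\begin{proposition}\label{prop:rank}
Let $\G$ be a saturated building set of a geometric lattice. Suppose that the atoms are totally ordered so that the following holds: if $K\in\G$, and $p\leqslant K$ is an atom other than the first atom below $K$, then there is an earlier atom $p'\leqslant K$ with $p\vee p'\in\G$. Then for every $r\geqslant1$ the filter $\{G\in\G\mid\rk G\geqslant r\}$ has linear quotients.
\end{proposition}

\begin{proof}
To each $K\in\G$ we attach a word $w(K)=u_1u_2\cdots u_{\rk K}$ in the atoms, and we write $K_i=u_1\vee\cdots\vee u_i$. The letter $u_1$ is the first atom below $K$. The letter $u_{i+1}$ is the first atom $u\leqslant K$ with $u\nleqslant K_i$ and $K_i\vee u\in\G$. It exists because $\G$ is saturated. The word determines $K$, and for $D\in\G$ with $D\leqslant K$ the construction has two properties.
\begin{enumerate}[(a)]
\item If $K_i\leqslant D$, then $w(D)$ begins with $u_1\cdots u_i$.
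\item If $w(D)$ is not a prefix of $w(K)$, then $w(K)$ has the earlier letter at the first position where they differ.
\end{enumerate}

The minimal elements of the filter are the elements of $\G$ of rank $r$. Order them by the lexicographic order of their words. Let $C'$ precede $C$, and let $K\in\G$ lie above both. Write $w(C)=p_1\cdots p_r$ and $w(K)=u_1u_2\cdots$. By (a) and (b), $K_r$ equals or precedes $C'$, so $K_r\neq C$. Let $i\leqslant r$ be the first position with $u_i\neq p_i$. By (b), $u_i$ is earlier than $p_i$.

Suppose that $i\geqslant2$. Then $u_i\nleqslant C$ by the choice of $p_i$, so $Z=C\vee u_i$ covers $C$. We have $Z=C\vee K_i$ and $C\wedge K_i\geqslant K_{i-1}\neq\zero$, so $Z\in\G$ by (B2). By (a), $w(Z)$ begins with $u_1\cdots u_i$. Hence $Z_r$ precedes $C$.

Suppose that $i=1$. By hypothesis there is an atom $p'\leqslant K$, earlier than $p_1$, with $p_1\vee p'\in\G$. Then $p'\nleqslant C$. The element $Z=C\vee p'$ covers $C$ and lies in $\G$ by (B2). The first letter of $w(Z)$ is earlier than $p_1$, so again $Z_r$ precedes $C$.

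In both cases $C\lessdot Z\leqslant K$, and $Z$ lies above the earlier element $Z_r$.
\end{proof}

Let $W$ be a finite Coxeter group with root system $\Phi$, all of whose roots are unit vectors. A \emph{flat} is the intersection of $\Phi$ with a linear subspace. The flats form a geometric lattice $\L$, which is the intersection lattice of the reflection arrangement. They are the root systems of the parabolic subgroups of $W$. The irreducible flats form a building set $\G$, and the factors of a flat are its irreducible components.

\begin{lemma}\label{lem:roots}
The building set $\G$ is saturated and satisfies the hypothesis of Proposition~\ref{prop:rank}.
\end{lemma}

\begin{proof}
Let $G<K$ be irreducible flats. Some root $\gamma\in K\setminus G$ is not orthogonal to $G$, and then $G\vee\gamma$ is irreducible and covers $G$. So $\G$ is saturated.

Choose a linear functional $f$ that takes distinct nonzero values on the roots, and call $\alpha$ positive if $f(\alpha)>0$. Identify the atoms of $\L$ with the positive roots, and order them by \emph{decreasing} value of $f$. Let $K$ be an irreducible flat with first positive root $\theta$, and let $\alpha\neq\theta$ be a positive root of $K$.

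Suppose that $\langle\alpha,\delta\rangle<0$ for some positive root $\delta\in K$. Then the root $\alpha'=\alpha-2\langle\alpha,\delta\rangle\delta$ of $K$ is earlier than $\alpha$, and $\alpha\vee\alpha'=\alpha\vee\delta$ is irreducible. This is what we need. The same computation shows that $\langle\theta,\delta\rangle\geqslant0$ for all positive $\delta\in K$.

Suppose instead that $\langle\alpha,\delta\rangle\geqslant0$ for all positive $\delta\in K$. Write $\alpha=\sum c_\delta\delta$ in terms of the simple roots of $K$, with $c_\delta\geqslant0$. All coefficients are positive. Otherwise, since the Coxeter graph of $K$ is connected, some simple root $\delta$ outside the support of $\alpha$ is adjacent to that support, and then $\langle\alpha,\delta\rangle<0$. It follows that $\langle\alpha,\theta\rangle=\sum c_\delta\langle\delta,\theta\rangle>0$. So $\alpha\vee\theta$ is irreducible.
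\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Let $\V$ be the filter of irreducible flats of rank at least $k-1$. Each element of $\V$ is a join of irreducible flats of rank exactly $k-1$, because each vertex of its Coxeter graph lies in a connected subgraph with $k-1$ vertices. So $\L_\V$ is the intersection lattice of the $k$-parabolic arrangement. Now apply Lemma~\ref{lem:roots}, Proposition~\ref{prop:rank} and Theorem~\ref{thm:main}.
\end{proof}

\section{Signed partitions and type $D$}

It costs nothing to replace signs by $d$-th roots of unity, for a fixed $d\geqslant2$. Let $\L$ be the intersection lattice of the hyperplanes $x_i=0$ and $x_i=\zeta x_j$ in $\mathbb{C}^n$, where $\zeta^d=1$. This is a Dowling lattice. Let $\G$ consist of the following two kinds of elements, each of which has a \emph{support} $I\subseteq[n]$ and a \emph{size} $|I|$.
\begin{itemize}
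\item A \emph{block} has $|I|\geqslant2$ and rank $|I|-1$. It is the subspace on which the numbers $\varepsilon_ix_i$ for $i\in I$ are equal, for some $d$-th roots of unity $\varepsilon_i$. There are $d^{|I|-1}$ blocks with support $I$.
\item The \emph{zero block} $O_I$ has $|I|\geqslant1$ and rank $|I|$. It is given by $x_i=0$ for $i\in I$.
\end{itemize}
Every element of $\L$ is uniquely a join of blocks and at most one zero block, with pairwise disjoint supports. These are its factors, and $\G$ is a building set.

The building set $\G$ is saturated. Indeed, let $G<K$ in $\G$. If the supports are equal, then $K$ is a zero block covering $G$. Otherwise we can extend $G$, below $K$, by any element of the support of $K$ that is not in the support of $G$.

For $2\leqslant k\leqslant n$ and $1\leqslant h\leqslant k$, let $\V_{k,h}$ be the filter consisting of the blocks of size at least $k$ and the zero blocks of size at least $h$. Its minimal elements are the blocks of size $k$ and, if $h<k$, the zero blocks of size $h$. Every element of $\V_{k,h}$ is a join of minimal ones. So for $d=2$ the lattice $\L_{\V_{k,h}}$ is the lattice of $\mathcal{B}_{n,k,h}$ if $h<k$, and it is $\Pi^\pm_{n,k}$ if $h=k$.

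\begin{proposition}\label{prop:dowling}
The filter $\V_{k,h}$ has linear quotients. Hence $\Delta(\V_{k,h})$ and $\L_{\V_{k,h}}$ are vertex decomposable.
\end{proposition}

\begin{proof}
For distinct sets $I,J$ of equal size, write $I\prec J$ if the largest element of their symmetric difference lies in $J$. List the minimal zero blocks first, if there are any, and then the blocks of size $k$. Within each kind, order by $\prec$ on supports, and break ties arbitrarily. Let $C'$ precede $C$, with supports $I$ and $J$, and let $K\in\G$ lie above both.

Suppose that $C'$ and $C$ are of the same kind and $I\neq J$. Let $b\in J$ be the largest element of the symmetric difference, and let $a\in I\setminus J$, so that $a<b$. There is an element $Z$ of the same kind as $C$, with support $J\cup\{a\}$, such that $C\lessdot Z\leqslant K$. The restriction of $Z$ to $(J\cup\{a\})\setminus\{b\}$ precedes $C$.

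Otherwise $C$ is a block, and $C'$ is either another block with support $J$ or a zero block. In both cases $K$ is a zero block, so $Z=O_J$ satisfies $C\lessdot Z\leqslant K$. In the first case $Z$ lies above $C'$. In the second case $h<k$, and $Z$ lies above a zero block of size $h$.

The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take $d=2$ and $h=k$. The first assertion is Proposition~\ref{prop:dowling}. Let $k\geqslant3$. All minimal elements of $\V_{k,k}$ have rank $r=k-1\geqslant2$, so Proposition~\ref{prop:betti} applies and gives the dimensions of the spheres.

For $s\geqslant k$, let $a_s$ and $z_s$ be the polynomials $\mu_G(q)$ for a block and for a zero block of size $s$. Put
\[
A(x)=\sum_{s\geqslant k}a_s\frac{x^s}{s!},\qquad E(x)=1+\sum_{s\geqslant k}z_s\frac{x^s}{s!},\qquad T(x)=e^{-x}\sum_{s\geqslant k}\frac{x^s}{s!}.
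\]
The elements below a block are partitions of its support into singletons and parts of size at least $k$. Below a zero block we may also have one zero block, and a part of size $s$ carries one of $2^{s-1}$ signings. By the exponential formula, the recurrence \eqref{eq:recurrence} therefore reads
\[
e^{x+A(x)}=e^x\bigl(1-qT(x)\bigr),\qquad E(x)\,e^{x+A(2x)/2}=e^x\bigl(1-qT(x)\bigr).
\]
In degrees below $k$, both sides of each identity agree with $e^x$. Solving, we get
\[
A(x)=\log\bigl(1-qT(x)\bigr),\qquad E(x)=\frac{1-qT(x)}{\sqrt{1-qT(2x)}}.
\]
Since $T(0)=0$ and $T'(x)=e^{-x}x^{k-1}/(k-1)!$, we have $T(-x)=(-1)^kR_k(x)$. Substitute $x\mapsto-x$ and $q\mapsto(-1)^kq$. By \eqref{eq:betti}, this turns $E$ into the generating function of the numbers $\beta_{n,t}$, and it turns $qT(x)$ into $qR_k(x)$.
\end{proof}

\begin{example}
Extracting coefficients gives
\[
\beta_{n,1}=(2^{n-1}-1)\binom{n-1}{k-1},\qquad \beta_{2k,2}=\bigl(3\cdot2^{2k-3}-2^{k-1}\bigr)\binom{2k}{k}.
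\]
The smallest case with $3\leqslant k\leqslant n/2$ is $\Pi^\pm_{6,3}$. Its proper part is homotopy equivalent to a wedge of $310$ spheres of dimension $3$ and $400$ spheres of dimension $2$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:complement}]
The codimension of $F\in\Pi^\pm_{n,k}$ is its rank in $\L$. The Goresky--MacPherson formula \cite{GM} states that
\[
\widetilde H^i(M_{n,k};\Z)\cong\bigoplus_{F\in\Pi^\pm_{n,k}\setminus\{\zero\}}\widetilde H_{\rk F-2-i}\bigl((\zero,F);\Z\bigr).
\]
If $F$ has $s$ factors, then $(\zero,F)$ is homeomorphic to the $(s-1)$-fold suspension of the join of the intervals $(\zero,G)$ for $G\in\fac(F)$ \cite{Walker}. By Proposition~\ref{prop:betti}, it is homotopy equivalent to a wedge of spheres of dimensions $\rk F-2-t(k-2)$. The number of such spheres is the coefficient of $q^t$ in $\prod_{G\in\fac(F)}\sum_j\beta_j(G)q^j$, and they contribute to cohomological degree $t(k-2)$. This proves the first assertion.

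A block of size $s$ has rank $s-1$. So, by \eqref{eq:betti} and the substitution in the previous proof, the polynomials $\sum_j\beta_j(G)q^j$ for blocks have exponential generating function $-\log(1-qR_k(x))$. Summing over all $F$, with $\zero$ accounting for $H^0$, we obtain
\[
\frac{1-qR_k(x)}{\sqrt{1-qR_k(2x)}}\cdot\exp\Bigl(x-\tfrac12\log\bigl(1-qR_k(2x)\bigr)\Bigr)=e^x\,\frac{1-qR_k(x)}{1-qR_k(2x)}.\qedhere
\]
\end{proof}

\section{Final remarks and open problems}

\subsection{The two hypotheses}

Neither hypothesis of Theorem~\ref{thm:main} can be dropped. The maximal building set of the Boolean lattice on $[4]$ is saturated. For the filter generated by $12$ and $34$, the link of $\un$ in $\Delta(\V)$ is a disjoint union of two paths of length two, which is not shellable.

Next take the Boolean lattice on $[7]$, with the building set formed by the atoms and the sets $1234$, $12345$, $1567$, $12567$ and $[7]$. The filter generated by the atom $1$ has linear quotients, since it has only one minimal element. But the link of the edge $\{1,[7]\}$ in $\Delta(\V)$ consists of two disjoint edges.

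\subsection{Edge labelings}

The shellings in \cite{BW1} and \cite{BS} come from EL-labelings. Our proof does not produce one.

\begin{question}
Is $\Pi^\pm_{n,k}$ EL-shellable? Is there a uniform EL-labeling of the lattices of the $k$-parabolic arrangements?
\end{question}

\subsection{Complex reflection groups}

The definition of the $k$-parabolic arrangement makes sense for complex reflection groups. Proposition~\ref{prop:dowling} with $h=k-1$ covers the groups $G(d,1,n)$. The order on roots in Lemma~\ref{lem:roots}, however, depends on the real structure.

\begin{question}
Is the intersection lattice of the $k$-parabolic arrangement shellable for every finite complex reflection group?
\end{question}

\end{document}
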